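\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\D}{\Delta}
\newcommand{\hf}{\tfrac12}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sing}{{\rm Sing}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\title{Classification of the Subsingular Vectors of the\\ N=2 Superconformal Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the levels and charges of all subsingular vectors in all Verma modules of the N=2 Neveu-Schwarz algebra, for every complex central charge, including $c=3$. They form four classes, and each weight carries at most one. Their relative charges satisfy $|q|\le2$ unless $c=3-6/\kappa$ with $\kappa=2,3,\dots$, and for each of these values every $|q|\ge3$ occurs. The vectors with $|q|\ge3$ are sub-subsingular: they stay non-singular after all singular vectors are set to zero. Three successive quotients by singular vectors always give the irreducible module, whereas two do not always suffice.
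\end{abstract}

\section{Introduction}

N=2 superconformal symmetry first appeared in the N=2 string \cite{Adem}, and it was later found on the world-sheet of the bosonic string as well \cite{GS,BLNW}. Unlike those of the Virasoro algebra, its Verma modules can contain subsingular vectors, as Gato-Rivera and Rosado discovered \cite{GRR}. D\"orrzapf and Gato-Rivera \cite{DG} obtained two further classes for the Neveu-Schwarz (NS) algebra by untwisting topological singular vectors. These have relative charges $|q|=0,1,2$, although NS singular vectors only have $|q|\le1$ \cite{D1}.

The most general earlier analysis is due to Semikhatov and Tipunin \cite{ST}. They traced subsingular vectors to twisted highest weight conditions and gave formulae for them, leaving one degenerate case unclassified. Semikhatov and Sirota \cite{SS} then drew embedding diagrams using an equivalence with $\widehat{sl}(2)$ modules \cite{FST}, with a separate discussion of $c=3$. These results were contested in \cite{DG,GR}. The equivalence itself was later proved, for $c\ne3$, by Sato \cite{Sato}. To our knowledge no complete list of subsingular vectors has been given. Nor has it been determined which charges occur, or how many quotients are needed to remove them.

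In this paper we solve these three problems. We do not use the $\widehat{sl}(2)$ equivalence, and the only structure theorems we assume are those of Feigin and Fuchs \cite{FF} and of Billig \cite{Bil}. Section 2 sets up the tools. In section 3 we derive the classification (subsection 3.2), the spectrum of charges (3.3) and the optimal number of quotients (3.4). In section 4 we locate the vectors of ref.~\cite{DG} in the list and give examples beyond them. Section 5 contains some final remarks.

\section{Basic Concepts}

\subsection{Singular and subsingular vectors}

The non-zero brackets of the NS algebra are
\begin{equation}\label{alg}
\begin{aligned}
&[L_m,L_n]=(m-n)L_{m+n}+\tfrac c{12}(m^3-m)\delta_{m+n,0},\qquad [H_m,H_n]=\tfrac c3m\,\delta_{m+n,0},\\
&[L_m,G^\pm_r]=(\tfrac m2-r)G^\pm_{m+r},\qquad [H_m,G^\pm_r]=\pm G^\pm_{m+r},\qquad [L_m,H_n]=-nH_{m+n},\\
&\{G^-_r,G^+_s\}=2L_{r+s}-(r-s)H_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0},
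\end{aligned}
\end{equation}
with $r,s$ half-integers, i.e.\ in $\ZZ+\hf$. We put $c=3-3t$, and $\kappa=2/t$ if $t\neq0$. The mirror map $H_m\to-H_m$, $G^+_r\leftrightarrow G^-_r$ is an automorphism.

Let $V=V(\D,h)$ be the Verma module on the highest weight (h.w.) vector $\ket{\D,h}$. We write $\gen u$ for the submodule generated by $u$, and $[Y:X]$ for the multiplicity of an irreducible module $X$ as a composition factor of $Y$. It depends only on the character of $Y$.

Let $\Sing_\mu$ be the space of vectors of $V$ with $(L_0,H_0)$ weight $\mu$ that are annihilated by all positive modes. A vector $u$ of weight $\mu$ is {\it subsingular} if, for some submodule $U$, it is singular in $V/U$ and $u\notin U+\Sing_\mu$. The last condition only discards trivial solutions. In refs.~\cite{GRR,DG} the submodule $U$ is moreover generated by singular vectors; we then say that $u$ is subsingular {\it in the narrow sense}.

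The irreducible module $X_\mu$ of highest weight $\mu$ occurs $\dim\Sing_\mu$ times in $\gen{\Sing_\mu}$. Subsingular vectors of weight $\mu$ exist exactly when it also occurs in $V/\gen{\Sing_\mu}$. We therefore count them by
\begin{equation}\label{sigma}
\sigma(\mu)=[V:X_\mu]-\dim\Sing_\mu .
\end{equation}

\subsection{Twisted primaries and ladders}

The twisted primaries, ladders and modules $T$ below are, in NS notation, the twisted h.w.\ vectors, extremal diagrams and twisted topological Verma modules of ref.~\cite{ST}.

Relative to $(\D,h)$, a vector has {\it position} $[q,d]$, and {\it depth} $d$, if $H_0=h+q$ and $L_0=\D+q^2/2+d$. The depths in $V$ are non-negative integers. Define
\begin{equation}
g(x)=g_{\D,h}(x)=2\D-2hx-t(x^2-\tfrac14),\qquad Z_d=\{k\in\ZZ+\hf:\ g(k)+2d=0\}.
\end{equation}
The polynomial $g$ vanishes identically only for $t=h=\D=0$.

For $\theta\in\ZZ$, a weight vector is {\it $\theta$-primary} if it is annihilated by $L_{m>0}$, $H_{m>0}$, $G^+_{r>-\theta}$ and $G^-_{r>\theta}$. Thus $0$-primary means singular. Since $G^\pm_r$ changes the depth by $-r\mp q-\hf$, a vector at $[q,d]$ is $q$-primary whenever $d$ is the minimal depth of its module.

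If $u$ is $\theta$-primary at $[\theta,d]$, then $G^+_{-\theta-1/2}u$ and $G^-_{\theta-1/2}u$ are $(\theta\pm1)$-primary at $[\theta\pm1,d]$, or zero. Iterating gives the {\it ladder} of $u$. By \eqref{alg}, crossing a half-integer $k$ along the ladder and returning multiplies a vector by $g(k)+2d$. By the Poincar\'e-Birkhoff-Witt (PBW) theorem, the module freely generated by $u$ has the character of $V(\D+d,h)$, and the ladder spans its part of depth $d$.

A vector is {\it $k$-chiral} if it is both $(k-\hf)$-primary and $(k+\hf)$-primary. Let $T(k,h)$ be freely generated by a $k$-chiral vector at $[k+\hf,0]$, with $\D$ fixed by $g(k)=0$. Its mirror image is $T(-k,-h-1)$. If $k\in Z_0$ and $Y$ is freely generated by a $(k-\hf)$-primary $u$ at $[k-\hf,0]$, then $G^+_{-k}u$ is $k$-chiral and PBW gives
\begin{equation}\label{ext}
0\to T(k,h)\to Y\to T(k,h-1)\to0 .
\end{equation}

\head{Irreducible modules and their highest weights}

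The set $Z_d$ cuts the real line into open intervals. In the irreducible quotient of $\gen u$ a ladder vector survives exactly when one can return from it to $u$, that is, when it lies in the interval $I$ containing $\theta$. This quotient depends only on $d$ and $I$, and we call it $X(d,I)$. Looking at the minimal depth shows that every composition factor of $V$ equals $X(d,I)$ for a unique pair $(d,I)$.

If $0\in I$ we write $X_{d,0}$ for this module. Its h.w.\ vector has level $d$ and $q=0$. Otherwise we write $X_{d,k}$, where $k\in Z_d$ is the end of $I$ closest to $0$. We call $k$ {\it inner} if $I$ is bounded and {\it outer} if it is not.

To find the h.w.\ vector of $X_{d,k}$, take $k_1=k>0$. The ladder vector at $[k+\hf,d]$ is $k$-chiral. Relative to $\mu_1=(\D+d+k_1,h+1)$ it has position $[k_1-\hf,0]$, so it starts a second ladder. If $g_{\mu_1}$ has no half-integer zero in $(0,k_1)$, this ladder reaches $\theta=0$ and the highest weight is $\mu_1$. Otherwise it ends in a $k_2$-chiral vector, where $k_2$ is the largest such zero, and we repeat the argument with $\mu_2=\mu_1+(k_2,1)$.

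This gives half-integers $k_1>\dots>k_n>0$, whose number we denote by $n=n(d,k)$. For $k<0$ we use the mirror map. Hence the h.w.\ vector of $X_{d,k}$ has level and relative charge
\begin{equation}\label{hw}
l=d+|k_1|+\dots+|k_n|,\qquad q=n\,{\rm sgn}\,k .
\end{equation}
For $t\ne0$ and $k>0$, let $k_0=-\kappa h-k_1$ be the second zero of $g+2d$. The zeros of $g_{\mu_i}$ add up to $-\kappa(h+i)$, so that
\begin{equation}\label{rec}
k_{i+2}=k_i-\kappa\qquad(i\ge0),
\end{equation}
and $k_1,k_2,\dots$ continues as long as it is half-integer, positive and strictly decreasing. For $t=0$ and $k>0$ one has $g_{\mu_1}=2(h+1)(k-x)$. Then $n=2$ and $k_2=k-1$ if $h=-1$ and $k>1$, and $n=1$ otherwise.

\subsection{Heisenberg-Virasoro Verma modules}

Consider the Lie algebra
\begin{equation}\label{hv}
\begin{aligned}
&[\ell_m,\ell_n]=(m-n)\ell_{m+n}+\big(\tfrac{c-1}{12}(m^3-m)+m^3\big)\delta_{m+n,0},\\
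&[\ell_m,j_n]=-nj_{m+n}-m^2\delta_{m+n,0},\qquad [j_m,j_n]=-t\,m\,\delta_{m+n,0},
\end{aligned}
\end{equation}
and its Verma module $M$ with highest weight $(\ell_0,j_0)=(\D,h)$. Let $D$ be the smallest set that contains $0$ and is closed under the {\it steps}
\begin{equation}\label{step}
d\to d+rs\qquad\text{if}\quad 2t(\D+d)+h^2+\tfrac{t^2}4=\big(s-\tfrac{tr}2\big)^2,\qquad r,s\in\ZZ_{>0}.
\end{equation}
We need the following known result. {\it The module $M$ has one singular vector $\chi_d$, up to scale, at each level $d\in D$, and no others. Its composition factors are the corresponding irreducible modules $N_d$, each occurring once.} Note that $\chi_d$ generates a Verma submodule $M_d$.

For $t\neq0$ the operators
\[
\ell_m+\tfrac1{2t}\sum_n:\!j_{m-n}j_n\!:-\tfrac mtj_m+\tfrac{t-1}{2t}\delta_{m,0}
\]
commute with the $j_n$ and form a Virasoro algebra of central charge $13-6\kappa-6/\kappa$. So $M$ is a Fock space times a Virasoro Verma module, of weight $\D+(h^2+t-1)/2t$. The steps are the zeros of the Kac determinant, and the statement is the theorem of Feigin and Fuchs \cite{FF}.

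For $t=0$ we apply Theorem 1 of \cite{Bil} to $\ell_m+\hf\delta_{m,0}$ and $j_m+\delta_{m,0}$, for which $c_I=0$ and $c_{LI}=1$. It says that $M$ is irreducible unless $h$ is a non-zero integer, and that in this case a singular vector at level $|h|$ generates the maximal submodule. The statement follows by iteration.

For $t\ne0$ the zeros of $g+2d$ are
\begin{equation}\label{lam}
\hf\big(-\kappa h\pm\lambda(d)\big),\qquad \lambda(d)^2=4\kappa(\D+d)+\kappa^2h^2+1,
\end{equation}
and a step changes $\pm\lambda(d)$ from $\kappa s-r$ to $\kappa s+r$. For $t=0$ a step shifts the zero $(\D+d)/h$ by $\pm r$. Hence the number of half-integer zeros, with multiplicity, is the same for all $d\in D$.

\subsection{Ghost realization}

Let $\{\psi^+_r,\psi^-_s\}=\delta_{r+s,0}$, and let $F$ be the Fock space whose vacuum is annihilated by the positive modes. We think of $\psi^+_{-r}$ as filling, and $\psi^-_r$ as emptying, the site $r\in\ZZ+\hf$. In the state $\ket\theta$ exactly the sites below $\theta$ are filled. Put
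\[
H^F_m=\sum_r:\!\psi^+_{m+r}\psi^-_{-r}\!:\,,\qquad L^F_m=\sum_r(\tfrac m2-r):\!\psi^+_{m+r}\psi^-_{-r}\!:\,.
\]
On $W=W(\D,h)=M\otimes F$ define
\begin{equation}\label{real}
\begin{aligned}
L_m&=\ell_m+L^F_m,\qquad H_m=j_m+H^F_m,\qquad G^+_r=\psi^+_r,\\
G^-_r&=\sum_s\psi^-_{-s}\big(2\ell_{r+s}+(s-r)j_{r+s}\big)
+\sum_{s,u}(s-u):\!\psi^-_{-s}\psi^+_{r+s+u}\psi^-_{-u}\!:+\tfrac c3(r^2-\tfrac14)\psi^-_r .
\end{aligned}
\end{equation}
This is the string realization of refs.~\cite{GS,BLNW}, written so that it is regular at $c=3$.

Let us check \eqref{alg}. The central terms of $[L^F_m,L^F_{-m}]$, $[L^F_m,H^F_{-m}]$ and $[H^F_m,H^F_{-m}]$ are $\frac1{12}(m^3-m)-m^3$, $m^2$ and $m$. With \eqref{hv} this gives the relations among $L,H,G^+$, and one contraction gives $\{G^-,G^+\}$. Next, an operator of negative charge that (anti)commutes with all $\psi^+_r$ is zero. Indeed, it sends $x\otimes\ket\theta$ to a vector of charge less than $\theta$ with all sites below $\theta$ filled, and the $x\otimes\ket\theta$ generate $W$ under the $\psi^+_r$. By the Jacobi identity this remark applies to the difference of the two sides of the relations for $[L,G^-]$ and $[H,G^-]$, and then to $\{G^-,G^-\}$.

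The module $W$ has the character of $V$, and it has submodules $W_d=M_d\otimes F\cong W(\D+d,h)$ for $d\in D$. We write $w_\theta=\chi_0\otimes\ket\theta$, and $\overline W(\D,h)$ for the mirror image of $W(\D,-h)$. We will use four properties and their mirror versions. The second adapts the almost-irreducibility argument of inverse Hamiltonian reduction \cite{AKR}.

\medskip\noindent{\bf (P1)} {\it A $\theta$-primary vector of $W$ has $q\ge\theta$. Those with $q=\theta$ are the multiples of $\chi_d\otimes\ket\theta$, $d\in D$.}

The $G^+$ conditions say that all sites below $\theta$ are filled. For $q=\theta$ the vector is thus $x\otimes\ket\theta$, and the $L,H$ conditions say that $x$ is singular. Conversely, $\chi_d\otimes\ket\theta$ has minimal depth in $W_d$.

\medskip\noindent{\bf (P2)} {\it Let $N$ be a quotient of $M$ and let $u\in N\otimes F$ have position $[q,e]$. Then $u\in\gen{w_{q-e}}$. If $N$ is irreducible and $u\ne0$, then $w_{q+e}\in\gen u$.}

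In a basis state $f\in F$ of charge $q$ and depth at most $e$, the sites below $q-e$ are filled and those above $q+e$ are empty. So $\chi_0\otimes f$ is obtained from $w_{q-e}$ with modes of $G^+$. The first claim follows by induction on the level in $N$, using $\ell_{-m}x\otimes f=L_{-m}(x\otimes f)-x\otimes L^F_{-m}f$ and its analogue for $j_{-m}$. For the second, note that each such $f$ has exactly $e$ holes below $q+e$. Filling the holes of one $f$ occurring in $u$ annihilates the other terms and leaves $x\otimes\ket{q+e}$ with $x\ne0$. Positive modes of $L$ and $H$ then take $x$ to $\chi_0$.

\medskip\noindent{\bf (P3)} {\it If $Z_0$ has no negative element, then $V\cong W$.}

The ladder of $w_0$ then contains every $w_\theta$, so $w_0$ generates $W$ by (P2), and the characters agree.

\medskip\noindent{\bf (P4)} {\it If $k\in Z_0$, then $\gen{w_{k+1/2}}\cong T(k,h)$. By mirror symmetry $T(k,h)$ also embeds in $\overline W(\D+k,h+1)$.}

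The vector $w_{k+1/2}$ is $k$-chiral. We must show that the PBW monomials in $L_{m<0}$, $H_{m<0}$, $G^+_{r<-k}$, $G^-_{r<k}$, with the $G^-$ on the right, are independent on it. Filter $M$ by the number of modes. The leading parts of $L_m$, $H_m$ and $G^-_r$ are $\ell_m$, $j_m$ and
\[
\sum_{m\ge1}\big(2\ell_{-m}-(m+2r)j_{-m}\big)\psi^-_{r+m}.
\]
The terms with $r+m>k$ annihilate $\ket{k+\hf}$. The remaining sums are related to the creation operators $\psi^-_k,\psi^-_{k-1},\dots$ by a triangular matrix with non-zero diagonal over the polynomial ring ${\rm gr}\,M$. This proves the independence.

\section{Classification of the N=2 Subsingular Vectors}

We compute the two terms of \eqref{sigma} in turn. The case $g\equiv0$ is left aside until the end of subsection 3.2.

\subsection{Composition factors}

\head{Unbounded intervals}

Let $I$ be unbounded. Choose $\theta\in I$ at distance more than $d$ from all $Z_e$ with $e\in D$, $e\le d$. By (P2), every non-zero vector of $N_e\otimes F$ at $[\theta,d]$ generates the same submodule as the ladder vector at $[\theta,e]$. So the only factor of $N_e\otimes F$ containing the position $[\theta,d]$ is one copy of $X(e,I')$, with $\theta\in I'$. Since ${\rm ch}\,V=\sum_{e\in D}{\rm ch}(N_e\otimes F)$,
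\begin{equation}\label{unb}
[V:X(d,I)]=1\ \text{ if }d\in D,\qquad 0\ \text{ otherwise}\qquad(I\text{ unbounded}).
\end{equation}
If $Z_0$ is empty, (P2) shows that every $N_d\otimes F$ is irreducible, so these are all the factors.

Let $k\in Z_0$, $d\in D$ and $k'=\max Z_d$. By (P2), $T(k,h)\subset W$ contains all vectors at $[\theta,d]$ for large $\theta$. So $X(d,(k',\infty))$ is a factor of $T(k,h)$, and by \eqref{unb} it is not a factor of $W/T(k,h)$. Therefore
\begin{equation}\label{inT}
\chi_d\otimes\ket{k'+\hf}\in T(k,h).
\end{equation}

\head{The modules $T(k,h)$}

Let $t\ne0$ and fix $h$. To a half-integer $k$ attach $a=-\kappa h-2k$ and $b=\kappa-a$, so that the zeros of the corresponding $g$ are $k$ and $k+a$. For integers $r>0$ and $s\ge0$ define the {\it moves}
\begin{equation}\label{moves}
k\to k+r\quad\text{if }a+s\kappa=r,\qquad\qquad k\to k-r\quad\text{if }b+s\kappa=r .
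\end{equation}
The mirror map exchanges $a$ with $b$, and the two kinds of moves. We will show:

\medskip\noindent{\bf (P5)} {\it If $k'$ is reachable from $k$ by moves, then $T(k',h)$ embeds in $T(k,h)$. The irreducible quotients of these submodules are all the factors of $T(k,h)$, and each occurs once. For $k'\ne k$ the parameters $a',b'$ are not both positive integers.}
\medskip

This is the Kac-Kazhdan pattern \cite{KK} of $\widehat{sl}(2)$, in agreement with refs.~\cite{FST,Sato}. We give a direct proof.

Let $X=X(d,I)$ be a factor of $T(k,h)$. The second embedding in (P4) gives $d+q\ge k+\hf$ at every position of $T(k,h)$. So $I$ has a lower end $k'$, and $X$ is the irreducible quotient of $T(k',h)$. There are three cases.

If $a'\notin\ZZ_{>0}$, then $I=(k',\infty)$. By \eqref{unb}, $X$ occurs once and $d\in D$. A step has $a=r-\kappa s$ or $a=\kappa s-r$, so it is a move of the first or second kind. The steps leading to $d$ thus take $k$ to some $k''\in Z_d$. If $k''\ne k'$, then $a''=k'-k''>0$, and one more move, with $s=0$, reaches $k'$.

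If $b'\notin\ZZ_{>0}$, the mirror argument applies.

If $a',b'\in\ZZ_{>0}$, then $\kappa=a'+b'>0$ and $a,b$ are integers. The depths of the $k'$-chiral vector in the two embeddings of (P4) are $(a'^2-a^2)/4\kappa$ and $(b'^2-b^2)/4\kappa$. Both are non-negative, so $a\le a'$ and $b\le b'$. As $a+b=a'+b'$, we get $k'=k$, and this factor occurs once.

It remains to show that every move gives an embedding, and by symmetry we take the first kind. By (P1) and (P4) it suffices to find a $(k+r)$-chiral vector of $T(k,h)$ at $[k+r+\hf,rs]$. For $s=0$ it is $w_{k+r+1/2}$. For $s>0$ fix $k,r,s$ and vary $\kappa$, with $h$ determined by $a=r-s\kappa$. For irrational $\kappa$ the vector is given by \eqref{inT}. Its existence amounts to the vanishing of the maximal minors of a finite linear system that is continuous in $\kappa\ne0$, so it exists for all $\kappa$. This proves (P5).

\head{Bounded intervals}

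For $t=0$ the polynomial $g+2d$ is at most linear, and for $t\neq0$ the sum of its zeros does not depend on $d$. So factors with bounded intervals only occur in the {\it integral case}, where $t\ne0$ and both zeros $k_-\le k_+$ of $g$ are half-integers. In this case put $\lambda=k_+-k_-$. When $Z_d$ has two elements, let $C_d$ be the module attached to the interval between them, and let $m_d=[V:C_d]$.

By \eqref{ext}, ${\rm ch}\,V={\rm ch}\,T(k_-,h)+{\rm ch}\,T(k_-,h-1)$. The first module has $a=\lambda$. The mirror image of the second has $a=-\lambda$, as does $T(k_+,h)$. By (P5) we have to decide whether $a'=|\lambda(d)|$ is reachable from $\lambda$ and from $-\lambda$.

For irrational $\kappa$ the only move is $a\to-a$ with $a>0$. Then $D=\{0\}$ and only $C_0$ can occur, with $m_0=1$.

For rational $\kappa$ let $p>0$ be the numerator of $|\kappa|$. For integer $a$, \eqref{moves} says that $a\to a'$ is a move exactly when $a+a'\in2p\ZZ$ and either $(a'^2-a^2)/\kappa>0$ or $a'=-a<0$. List the non-negative elements of $\pm\lambda+2p\ZZ$ from $\lambda$ onwards as $\lambda=\lambda_0,\lambda_1,\dots$, increasing if $\kappa>0$ and decreasing if $\kappa<0$. Only the values $\pm\lambda_i$ can be reached, and every $\lambda_i\to\lambda_{i+1}$ is a move. Thus $D$ consists of the numbers $d_i=(\lambda_i^2-\lambda^2)/4\kappa$, and all $\lambda_i$ are reachable from $\lambda$.

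Now start from $-\lambda$. If $\lambda>0$, then $\lambda$ is not reachable. If $p\,|\,\lambda$, then $-\lambda\to\lambda_1$ is a move. If $p\nmid\lambda$, then $-\lambda\to\lambda_2=\lambda\pm2p$ is a move, but the only value reachable at depth $d_1$ is $-\lambda_1$.

Accordingly, we call $d\in D$ {\it doubled} if we are in the integral case, $Z_d$ has two elements, $d>0$, and either $p\,|\,\lambda$ or $d\neq d_1$. Hence $C_d$ occurs only for $d\in D$, and then
\begin{equation}\label{md}
m_d=\begin{cases}2&d\text{ doubled},\\1&\text{otherwise},\end{cases}
\qquad [T(k_-,h):C_d]=1,\qquad [T(k_+,h):C_d]=m_d-1 .
\end{equation}

\subsection{Singular versus subsingular vectors}

We now decide which factors are accounted for by singular vectors. If $Z_0$ is empty all of them are, by (P1) and (P3). So let $Z_0$ be non-empty, and let $v_\theta$ be the ladder of $\ket{\D,h}$.

If $k$ is the smallest positive element of $Z_0$, then $v_{k-1/2}$ generates $V$, and freely so by characters. By \eqref{ext},
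\begin{equation}\label{Vp}
V_+=\gen{v_{k+1/2}}\cong T(k,h),\qquad V/V_+\cong T(k,h-1).
\end{equation}
We set $V_+=0$ if $Z_0$ has no positive element, and we define $V_-$ by mirror symmetry.

By (P1) and the two embeddings in (P4), singular vectors have $q\in\{0,1\}$ in $T(k,h)$ and $q\in\{-1,0\}$ in $T(k,h-1)$. So those of $V$ have $|q|\le1$, as found in \cite{D1}. Those with $q=1$ lie in $V_+$. This follows from \eqref{Vp} if $V_+\ne0$, and from $V\cong\overline W$ and (P1) otherwise.

\head{Factors $X_{d,k}$ with $n\ge2$}

Here $|q|\ge2$, so there is no singular vector. We claim that the multiplicity is one. For outer $k$ this is \eqref{unb}. For inner $k>0$ we have half-integers $k_0>k_1>k_2$. By \eqref{rec}, $\kappa=k_0-k_2$ is a positive integer and $|\lambda(d)|=k_0-k_1<\kappa$. After a step, however, $|\lambda(d)|=\kappa s+r>\kappa$. Therefore
\begin{equation}\label{d0}
k\text{ inner and }n(d,k)\ge2\quad\Longrightarrow\quad d=0,
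\end{equation}
and $m_0=1$. Hence $\sigma=1$.

\head{Factors $X_{d,k}$ with $n=1$}

Take $k>0$. A singular vector of this weight lies in $V_+$, so $\dim\Sing\le[V_+:X_{d,k}]\le1$. If $X_{d,k}$ does occur in $V_+$, then $V_+$ contains the corresponding $k$-chiral vector, by \eqref{inT} or (P5). Applying $G^-_{1/2}G^-_{3/2}\cdots G^-_{k-1}$ to it gives a singular vector, which is non-zero because its image in $X_{d,k}$ is. Thus $\dim\Sing=[V_+:X_{d,k}]$.

For outer $k$ this gives $\sigma=0$ if $V_+\ne0$ and $\sigma=1$ if $V_+=0$. For inner $k$ the sum of the zeros is positive, so $k_+>0$. If $k_->0$, then $V_+=T(k_-,h)$ and $\sigma=m_d-1$ by \eqref{md}. If $k_-<0$, then $V_+=T(k_+,h)$ and $\sigma=1$.

\head{Factors $X_{d,0}$}

If the elements of $Z_0$ all have one sign, then $V$ is $W$ or $\overline W$. By (P1) there is exactly one uncharged singular vector at each level $d\in D$. So $\sigma=1$ if $X_{d,0}=C_d$ with $d$ doubled, and $\sigma=0$ otherwise.

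Now let $k_-<0<k_+$. Vary $h$ with $t$ and $\lambda(0)$ fixed. This does not change $D$, and it makes $Z_0$ generically empty. By continuity, as above, $V$ has an uncharged singular vector at each level $d\in D$. If $X_{d,0}=C_d$ with $d$ doubled, this factor occurs in both $V_+$ and $V_-$. By (P5) each contains a corresponding chiral vector, whose ladder gives a singular vector. The two are independent because $V_+\cap V_-=0$. Indeed, the map $V_+\to V/V_-\cong T(k_-,h)\subset W$ sends the generator to a non-zero multiple of $w_{k_++1/2}$, so it is injective by (P4). Hence $\sigma=0$.

\head{The case $g\equiv0$}

Eq.~\eqref{Vp} and (P4) still hold, so the interval of every factor has an end. As $Z_d$ is empty for $d>0$, all factors have $d=0$, and each occurs once. They have $n\le1$, and for $k>0$ the vector $v_{k+1/2}$ is $k$-chiral. It gives a singular vector as before, and likewise for $k<0$. Hence $\sigma=0$.

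\head{The complete list}

We have proved the following. {\it The module $V(0,0)$ at $c=3$ has no subsingular vectors. In every other Verma module $\sigma\le1$, and the subsingular vectors are exactly those of the table, where $d\in D$, $k\in Z_d$ and $n=n(d,k)$.}
\begin{equation}\label{list}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|p{7.2cm}|c|c}
class&condition&level&$q$\\\hline
I&$n\ge2$&$d+\sum_{i=1}^n|k_i|$&$n\,{\rm sgn}\,k$\\
II&$n=1$, and no element of $Z_0$ has the sign of $k$&$d+|k|$&${\rm sgn}\,k$\\
III&$n=1$, $k$ is inner, and either $d$ is doubled or $Z_0$ contains both signs&$d+|k|$&${\rm sgn}\,k$\\
IV&$d$ is doubled, $Z_d$ contains both signs and $Z_0$ does not&$d$&$0$
\end{tabular}
\end{equation}
Class IV is labelled by $d$ alone. Different entries belong to different irreducible modules, so they have different weights.

\subsection{The spectrum of relative charges}

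Let us find the entries with $q\ge3$. They need $t\ne0$. By \eqref{rec}, $n\ge3$ means that $\kappa$ is an integer, $k_0$ is a half-integer, and $0<k_0-k_1<\kappa<k_1$. In particular $k$ is inner, so $d=0$ by \eqref{d0}, $k_1=k_-$ and $k_0=k_+$. Counting the positive terms of \eqref{rec} gives $n$.

Hence {\it $V(\D,h)$ has a subsingular vector with $q\ge3$ if and only if}
\begin{equation}\label{big}
c=3-\frac6\kappa,\qquad \D=-\frac{k_-k_++\frac14}{\kappa},\qquad h=-\frac{k_-+k_+}\kappa,\qquad 0<k_+-k_-<\kappa<k_-,
\end{equation}
{\it for an integer $\kappa\ge2$ and half-integers $k_\pm$. It then has exactly one, with}
\begin{equation}
q=\lceil k_-/\kappa\rceil+\lceil k_+/\kappa\rceil-1 .
\end{equation}
The mirror modules give $q\le-3$. Taking $k_+=k_-+1$ and $k_-=\kappa+\hf,\kappa+\frac32,\dots$, the charge starts at $3$ and grows without bound, by at most one unit at a time. So every $|q|\ge3$ occurs at each of these central charges, which are those of the unitary discrete series \cite{BFK}.

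Following the ladders of subsection 2.2 from the $k_1$-chiral vector $v_{k_1+1/2}$ gives the vector explicitly:
\begin{equation}\label{vec}
\ket\Upsilon=\big(G^-_{1/2}G^-_{3/2}\cdots G^-_{k_1-1}\big)'\;G^+_{-k_1}\cdots G^+_{-3/2}G^+_{-1/2}\ket{\D,h},
\end{equation}
where the prime means that $G^-_{k_2},\dots,G^-_{k_n}$ are omitted. The same formula gives every vector of class I with $d=0$ and $k>0$.

\subsection{Successive quotients}

Let $J$ be the maximal proper submodule of $V$. Put $S_0=0$, and let $S_{i+1}/S_i$ be generated by all singular vectors of $J/S_i$. We will show that $S_3=J$ always, and that $S_2\ne J$ for the modules \eqref{big}.

Say that a module has {\it height} at most $i$ if it has a filtration with $i$ layers, each generated by singular vectors. This property passes to quotients and sums, heights are subadditive in extensions, and an irreducible module has height one. We must show that $J$ has height at most three.

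For $t\ne0$, {\it the module $T(k,h)$ has height at most two unless $a$ and $b$ are both positive integers.} To see this, take $k>0$ by mirror symmetry. If $n(0,k)\ge3$, then $a=k_0-k_1$ and $b=k_1-k_2$ are positive integers, so we may assume $n\le2$. Applying $G^-_{1/2}\cdots G^-_{k-1}$ to the generator gives a singular vector $u$. If $n=1$, then $u$ generates $T(k,h)$. If $n=2$, then $u$ generates its ladder up to $\theta=k_2-\hf$. The next ladder vector generates $T(k,h)$ and is $k_2$-chiral modulo $\gen u$, so the case $n=1$ applies to the quotient.

If $V$ has no subsingular vectors, then $S_1=J$ by \eqref{sigma}. This covers empty $Z_0$ and $g\equiv0$. Up to the mirror map three cases remain.

\head{One simple half-integer zero $k>0$}

Here $V=W$ and $N_0\otimes F$ has two factors, so $J=V_++\sum_{d>0}W_d$. Let $Z_d=\{k'\}$. If $k'>0$, the singular vector $\chi_d\otimes\ket0$ generates $W_d$. If $k'<0$, it generates $T(k',h)$, with quotient $T(k',h-1)$.

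For $t\neq0$, both $V_+$ and $T(k',h-1)$ have a non-integer parameter $a$ or $b$. So $V_+$ has height at most two and every $W_d$ has height at most three.

For $t=0$, either $J$ or $J/W_{|h|}$ is irreducible. At $d=|h|$ we have $k'=k\pm1\ge-\hf$. Since a $(-\hf)$-chiral vector is singular, $W_{|h|}$ has height at most two.

\head{Integral case with $k_-<0<k_+$}

The module $V_+$ has $a=-\lambda<0$, so it has height at most two, and so does $V_-$. By \eqref{inT} and \eqref{md}, the factors of $V/(V_+\oplus V_-)$ are the $C_d$, with multiplicities $2-m_d$. So $J/(V_+\oplus V_-)$ is zero or $C_{d_1}$.

\head{Integral case with $0<k_-\le k_+$}

If $n(0,k_-)=1$, then $V_+$ has height one. By (P5), $J/V_+$ is a sum of modules $T(k',h-1)$ of height at most two.

Let now $n(0,k_-)\ge2$. Then $k_2=k_+-\kappa$ is a half-integer in $(0,k_-)$, so $\kappa=p$ is an integer greater than $\lambda$. Thus $\lambda_1=2\kappa-\lambda$, and the smaller zero of $g+2d_1$ is $k_2>0$. By (P3), $W'=W_{d_1}$ is generated by a singular vector. All later $d_i$ are reached from $d_1$, so $V/W'=N_0\otimes F$. By (P2) this module has a unique irreducible submodule $A=X_{0,k_+}$.

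Apply \eqref{unb} and \eqref{md} to $V$ and to $W'$, and subtract. The module $Y=(J/W')/A$ is then $C_{d_1}$ if $\lambda=0$, and it has the two factors $C_0$ and $C_{d_2}$ if $\lambda>0$.

In the second case $Y=C_0\oplus C_{d_2}$. Otherwise $Y$ or its contragredient dual would be generated by its vector at $[k_-+\hf,0]$. This vector is $k_-$-chiral, since $Y$ has nothing at negative depth or at $[k_--\hf,0]$. We would get a quotient of $T(k_-,h)$ containing $C_{d_2}$ but not $A$. This is impossible, because by \eqref{md} the only copy of $C_{d_2}$ lies in the submodule $T(k_+,h)$, whose unique irreducible quotient is $A$.

So $W'$, $A$ and $Y$ each have height one. This completes the proof that $S_3=J$.

\head{Sub-subsingular vectors}

The modules \eqref{big} belong to the last case, with $\lambda>0$. Neither element of $Z_0$ has $n=1$, because the sequence of $k_+$ is $k_+,\,k_--\kappa$. By subsection 3.2, every singular vector of $J$ therefore lies in some $\gen{\chi_d\otimes\ket\theta}$ with $d>0$. It follows that $S_1=W'$.

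Every singular vector of $V/S_1$ generates a submodule containing $A$. Its level is thus at most that of the h.w.\ vector of $A$, which is $k_++k_--\kappa=k_1+k_2$. The h.w.\ vector of $C_0$ has the greater level $k_1+\dots+k_n$. So the image of $S_2$ in $Y$ has no component in $C_0$, and $S_2\neq J$.

Finally, suppose that a vector with the highest weight of $C_0$ were non-zero and singular modulo some $U\subset S_1$. It would not lie in $S_1$, of which $C_0$ is not a factor. It would then be singular in $V/S_1$, which we have just excluded.

Hence {\it three successive quotients by singular vectors make every Verma module irreducible, and the modules \eqref{big} need all three. No vector with $|q|\ge3$ is subsingular in the narrow sense.}

\section{Results at Low Levels}

We now compare \eqref{list} with the NS vectors of ref.~\cite{DG}, mirrored where necessary so that $q\ge0$, and then give further examples.

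\subsection{Vectors obtained by untwisting}

\head{$\mathcal Q_0$-closed vectors}

Let $t\ne0$. The family with $q=1$ has $h=s+t(r-1)/2$ and $d=rs$, where our $s$ is half of that in \cite{DG}. The zeros of $g$ are $\hf-r$ and $\hf-\kappa s$, and those of $g+2d$ are $k=\hf$ and $\hf-r-\kappa s$. The entry is of class II unless $-\kappa s$ is a positive integer, and of class III if this integer exceeds $r$. It is therefore missing exactly for $t=-2s/m$, $m=1,\dots,r$. These are the exceptional values given in \cite{DG}.

The family with $q=2$ has $h=-1-t(l+1)/2$. It is the part of class I with $d=0$, $k_1=l+\hf$ and $k_2=\hf$.

\head{No-label vectors}

The six vectors coming from topological levels 1 and 2 all have $p\,|\,\lambda$, so $d$ is doubled:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
(\D,h,t)&Z_0&d&Z_d&\text{class}&\text{level}&q\\\hline
(-\frac12,-1,2)&\{\frac12\}&1&\{-\frac12,\frac32\}&{\rm IV}&1&0\\
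(-\frac52,-3,2)&\{\frac32\}&1&\{\frac12,\frac52\}&{\rm III}&\frac32&1\\
(-1,-2,2)&\{\frac12,\frac32\}&2&\{-\frac12,\frac52\}&{\rm IV}&2&0\\
(-\frac54,-\frac32,1)&\{\frac32\}&2&\{-\frac12,\frac72\}&{\rm IV}&2&0\\
(-4,-4,2)&\{\frac32,\frac52\}&2&\{\frac12,\frac72\}&{\rm III}&\frac52&1\\
(-\frac{13}4,-\frac52,1)&\{\frac52\}&2&\{\frac12,\frac92\}&{\rm III}&\frac52&1
\end{array}
\]

\subsection{Further vectors}

For $\kappa=2$ and $k_\pm=n\pm\hf$, all the $G^-$ are omitted in \eqref{vec}. So at $c=0$, for every $n\ge3$,
\begin{equation}
\ket\Upsilon=G^+_{-n+1/2}\cdots G^+_{-3/2}G^+_{-1/2}\,\ket{-\tfrac{n^2}2,-n}
\end{equation}
is a sub-subsingular vector of charge $n$. The first one has level $9/2$.

Uncharged subsingular vectors are not confined to the values $t=2/r$ of the no-label vectors in \cite{DG}. For $t=4$ the module $V(-1,-2)$ has $k_\pm=\hf$, $p=1$ and $\lambda_i=2i$. It has a vector of class IV at every level $2i^2$, $i\ge1$.

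At $c=3$ the module $V(-k,-1)$, with $k$ a positive half-integer, has $D=\ZZ_{\ge0}$ and $Z_d=\{k-d\}$. Its subsingular vectors have $q=2$ at the levels $2k-d-1$ with $0\le d\le k-\frac32$, and $q=-1$ at the levels $2d-k$ with $d>k$.

\section{Conclusions and Final Remarks}

Table \eqref{list} gives the subsingular vectors of every NS Verma module in terms of the set $D$ and the half-integer zeros of $g+2d$. The charge $|q|=2$ found by D\"orrzapf and Gato-Rivera is the largest possible in the narrow sense. Beyond it lie sub-subsingular vectors of every charge, which occur only at the central charges of the unitary discrete series. The hierarchy of quotients always stops after three steps.

The large charges do not appear in the Verma modules of the unitary minimal models themselves. These have $\kappa>0$ and $k_-<0<k_+$. Every $k\in Z_d$ is then outer with $n=1$, so the table is empty, in agreement with ref.~\cite{D2}.

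The spectral flows and the topological twists are isomorphisms of algebras. All the results therefore hold for Ramond Verma modules on primaries of given helicity, provided that singular vectors are required to have the same helicity. They hold likewise for topological Verma modules on $\mathcal G_0$-closed primaries, with $\mathcal G_0$-closed singular vectors. The charges are preserved up to sign and the levels shift by $\pm q/2$. If the zero-mode condition is dropped, some entries of \eqref{list} count as singular, which is the transmutation of ref.~\cite{DG}. We have not tabulated that variant, and we have not considered the twisted N=2 algebra.

\end{document}
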